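\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\algbox}[2]{\begin{center}\fbox{\parbox{0.94\linewidth}{\textbf{#1}\par\smallskip #2}}\end{center}}

\title{Look-Back Clocks:\\ Short Proofs for Display Ads, AdWords, and Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Patton, Yang, and Zhao showed that a single generator of negatively correlated exponential clocks gives competitive ratios of $0.556$ for Display Ads, $0.530$ for AdWords, and $4.69$ for squared-load balancing. Each of their three proofs depends on a large computer-checked certificate. We prove the same three bounds, again with a single generator, by arguments that can be checked with a calculator.

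Conditioning on a win of our generator erases the wins in a random window of the recent past and changes nothing else. Its parameters are chosen so that one application of Jensen's inequality compares a request of finite mass with a stream of infinitesimal requests.
\end{abstract}

\section{Introduction}

In online resource allocation, the resources are fixed in advance, and requests arrive one at a time and must be placed at once. Three standard examples are Display Ads~\cite{FKMMP}, AdWords~\cite{MSVV}, and load balancing with squared loads~\cite{AAGKKV}. Rounding a fractional allocation independently gives the ratios $1/2$, $1/2$, and $5$~\cite{Car}. To do better, the rounding should make a resource less likely to win again soon after it has won. This was first achieved for Display Ads in~\cite{FHTZ}, for AdWords in~\cite{HZZ}, and for load balancing in~\cite{BK}. The advertising ratios were later improved in~\cite{Gao,BC,CHS}.

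Huang, Patton, Yang, and Zhao~\cite{HPYZ} treat the three problems together. Every resource draws exponential clocks from its own generator, and every request goes to the smallest clock. Their framework is simple, but each application ends in a long computation. This paper removes those computations.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
There is one clock generator with which online primal-dual allocation is $0.556$-competitive for Display Ads, earns at least $0.530$ times the LP optimum for AdWords with general bids, and is $4.69$-competitive for squared loads on unrelated machines.
\end{theorem}

The ratios, the benchmarks, and the oblivious adversary are those of~\cite{HPYZ}. The generator is a variant of theirs, and we do not reanalyze their exact algorithms. Apart from values of elementary functions, the proofs use one value of the gamma function and six integrals of one explicit function, all listed in Appendix~\ref{app}.

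\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Ratio & Certificate in~\cite{HPYZ} & This paper\\
\midrule
Display Ads & $0.556$ & interval arithmetic on $272$ mass ranges & Theorem~\ref{thm:display}\\
AdWords & $0.530$ & $299$ coefficients, $5700$ LP witnesses & Theorem~\ref{thm:adwords}\\
Squared loads & $4.69$ & $1500\times15000$ grid, $8056$ boxes & Theorem~\ref{thm:load}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Overview of Techniques}

\paragraph{Looking back.}
Each resource has a Poisson process on a timeline, and each request occupies an interval. Apart from a small baseline chance, a request is won when its interval contains an arrival and a random window before the interval contains none. Conditioning on an empty window just deletes the arrivals in it. All correlation inequalities that we need follow from this fact.

\paragraph{Finite masses.}
The tail of the window length involves $Q(y)=1-(1+y)e^{-y}$, which is concave in $y^2$. A bound on this tail at every distance therefore reduces to one second-moment condition, and we choose the interval lengths to meet it.

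\paragraph{The three applications.}
For Display Ads, the dual variable is a weighted average of the advertiser's value at earlier times, so it increases automatically. For AdWords, we replace wins by independent copies one at a time and bound the unused budget by a function of one scalar. For load balancing, we subtract the anticipated covariance savings from the dual variable itself, which leaves two piecewise quadratic inequalities.

\paragraph{Relation with \cite{HPYZ}.}
We take from that paper the exponential-race framework, the Poisson timeline with rate $4.5$, and the reduction to fresh competitors. For Display Ads, our profile is their rescaled age tail, and our potential is essentially theirs after an integration by parts. For AdWords, we reuse their comparison with Poisson bids of size one half. For load balancing, we reuse their dual and their idea of a reserve of future savings. The new ingredients are the finite-mass generator, the Jensen comparison, and the three analyses built on them. No lemma of~\cite{HPYZ} is assumed.

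\paragraph{Relation with \cite{BC} and \cite{FH}.}
Age-based selection is due to Blanc and Charikar~\cite{BC}. Farhadi and Hajiaghayi~\cite{FH} track ages at every weight level and obtain $0.556195$ for Display Ads with a computer-assisted proof. A later version of their preprint announces $0.6$. We have not examined that version's proof, and we claim no new ratio.

\subsection{Further Related Work}

\paragraph{Negative dependence.}
The replacement argument in Lemma~\ref{lem:fresh} is standard for supermodular comparisons~\cite{CV,QS}. Events that are either incompatible or independent, as our look-back events are, also appear in the extremal case of the Lov\'asz local lemma~\cite{She,SS}. Other clock mechanisms with strong negative correlation are given in~\cite{IS,HLRV}.

\paragraph{Online advertising.}
The analysis by weight levels follows~\cite{DHKMY,FHTZ}, and the split between large and small bids follows~\cite{HZZ}. For AdWords with general bids, the ratio $1-1/e$ is not attainable~\cite{PZ}.

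\section{Preliminaries on Exponential Races}

Our algorithms choose masses $x_{ij}\ge0$ with $\sum_i x_{ij}=1$ for each request $j$, as deterministic functions of the input. In the advertising problems, a dummy resource with fresh clocks takes the discarded mass. Resource $i$ produces clocks $Y_{ij}\sim\Exp(x_{ij})$, independently of the other resources, and $j$ goes to the smallest clock. Here $\Exp(0)=\infty$. Let $S_i$ be the set of requests won by $i$.

We require the clocks $Y_1,Y_2,\dots$ of each resource to satisfy
\begin{equation}\label{eq:dep}
\E\bigl[\1\{Y_j\le y\}\,H(Y_1,\dots,Y_{j-1})\bigr]\ \ge\ \Pr[Y_j\le y]\;\E H(Y_1,\dots,Y_{j-1})
\end{equation}
for all $j$, all $y$, and all bounded nondecreasing $H$. In the \emph{fresh-competitor process} of $i$, request $j$ is won when $Y_{ij}<Z_j$, where the $Z_j\sim\Exp(1-x_{ij})$ are fresh. This has probability $x_{ij}$.

\begin{lemma}[Fresh Competitors]\label{lem:fresh}
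For every supermodular $f$, the expectation $\E f(S_i)$ is at most its value in the fresh-competitor process.
\end{lemma}
\begin{proof}
For each resource $k\ne i$ in turn, replace its clocks by fresh ones, from the last request to the first. When replacing $Y_{kj}$, condition on all clocks except $Y_{k1},\dots,Y_{kj}$. Then $f(S_i)$ either does not depend on $Y_{kj}$, or equals $f(S_i\setminus j)+\1\{Y_{kj}>Y_{ij}\}H$ with $H=f(S_i\cup j)-f(S_i\setminus j)$. The set $S_i\setminus j$ grows with the earlier clocks of $k$, so $H$ is nondecreasing in them. By~\eqref{eq:dep}, the replacement does not decrease the expectation. At the end, the least competing clock is a fresh $\Exp(1-x_{ij})$ variable.
\end{proof}

\begin{lemma}[Water Filling]\label{lem:water}
Given continuous offers $o_i:[0,1]\to\mathbb R$, there are masses with $\sum_i x_i=1$ and $\sum_i x_i\,o_i(x_i)=\max_i o_i(x_i)$.
\end{lemma}
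\begin{proof}
Maximize $\sum_i\int_0^{x_i}o_i$ over the simplex. If $x_i>0$ and $o_i(x_i)<o_k(x_k)$, moving a little mass from $i$ to $k$ would increase the objective.
\end{proof}

The dummy always offers zero. A superscript $+$ denotes a value after the current request.

\section{The Look-Back Generator}\label{sec:gen}

\subsection{Definition and Properties}

Fix $\lambda=4.5$ and $\eps=e^{-\lambda}=0.011108\ldots$, and let
\[
Q(y)=1-(1+y)e^{-y}=\int_0^y se^{-s}\,ds,\qquad \delta(d)=Q(\lambda e^{-\lambda d}).
\]
The function $\delta$ is decreasing, and $\delta(0)<0.939$. For a mass $0<x\le1/4$, define
\[
h=\frac{\lambda x}2,\qquad \rho=\frac{\lambda}{1+h},\qquad q=x\rho,\qquad
\ell=\frac1\lambda\ln\frac1{1-q}=\frac1\lambda\ln\frac{1+h}{1-h}.
\]

\algbox{Look-Back Generator}{
Keep a Poisson process of rate $\lambda$ on $\mathbb R$. A request of mass $0<x\le1/4$ receives the next interval $I=[t,t+\ell)$ of $[0,\infty)$. The interval is \emph{hit} if it contains an arrival.
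\begin{enumerate}
\item Let $U=e^{-\lambda A}$, where $A$ is the time from the last arrival before $t$ to $t$.
\item Draw fresh $\xi,\xi'\sim\Exp(x)$.
\item Return $Y=\rho U$ if $I$ is hit and $\rho U<\xi$. Otherwise return $Y=\rho+\xi'$.
\end{enumerate}
For $x>1/4$, return the minimum of the clock for mass $1/4$ and a fresh $\Exp(x-1/4)$ clock.}

The variable $U$ is uniform on $[0,1]$, and $I$ is hit with probability $q$, independently of $U$. An application may also give a request a fresh clock, which uses no interval.

\begin{lemma}\label{lem:gen}
Each clock has law $\Exp(x)$, and \eqref{eq:dep} holds.
\end{lemma}
\begin{proof}
For $x\le1/4$, the density of $Y$ at $y<\rho$ is $(q/\rho)e^{-xy}=xe^{-xy}$. Given $Y\ge\rho$, the excess is $\xi'\sim\Exp(x)$. Larger masses follow by taking the minimum.

Condition on the fresh variables of request $j$. The event $Y_j\le y$ is then sure, impossible, or of the form ``$I_j$ is hit and $[t_j-a,t_j)$ has no arrival''. Conditioning on the last event changes the process before $t_j$ by deleting the arrivals in $[t_j-a,t_j)$. After this deletion, an earlier interval that is still hit has the same $U$, and one that is no longer hit returns $\rho+\xi'\ge\rho U$ in Step~3. So no earlier clock decreases.
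\end{proof}

\begin{remark}
We use only~\eqref{eq:dep}, but the clocks are also negatively associated, as the definition of a generator in~\cite{HPYZ} requires. Their argument applies. Let $V_j$ be the age at $t_j$ if $I_j$ is hit, and $-1$ otherwise. Cap the ages and cut the line into small cells. A lower bound on $V_j$ is certified by one occupied cell of $I_j$ and the empty run before $I_j$, and these cells are disjoint for different $j$. Reimer's inequality~\cite{Rei}, that two events occur disjointly with at most the product of their probabilities, gives negative association. It passes to the limit, and to the clocks because $Y_j$ is stochastically decreasing in $V_j$.
\end{remark}

\begin{lemma}\label{lem:par}
For $0<x\le1/4$, we have $\rho=\lambda(1-q/2)$, $q\le0.72$, and
\[
\lambda^2\int_0^\ell e^{-2\lambda t}\,dt=x\rho^2,\qquad
x\le\ell\le x+2.11x^3,\qquad
e^{-(1-x)\rho}\le\eps+0.42x.
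\]
\end{lemma}
\begin{proof}
We have $q=2h/(1+h)$ with $h\le9/16$, which gives the first two claims. The integral expression equals $\lambda q(2-q)/2=q\rho$. The ratio $(\ell-x)/x^3$ is a power series with nonnegative coefficients, and it equals $2.104\ldots$ at $x=1/4$. Finally, $e^{-(1-x)\rho}=e^{2-6.5/(1+h)}$ is convex in $h$ on this range. It equals $\eps$ at $x=0$ and $0.1153\ldots$ at $x=1/4$.
\end{proof}

The next lemma is how we pass from infinitesimal to finite masses.

\begin{lemma}[Averaging]\label{lem:avg}
Let $0<x\le1/4$. Suppose $m\ge0$ satisfies $\int_0^\infty m\le x$ and $\lambda^2\int_0^\infty m(t)e^{-2\lambda t}\,dt\le x\rho^2$. Then for all $\theta>0$,
\[
\int_0^\infty m(t)\,Q(\lambda\theta e^{-\lambda t})\,dt\le x\,Q(\rho\theta).
\]
\end{lemma}
\begin{proof}
The function $s\mapsto Q(\sqrt s)$ vanishes at $0$ and has derivative $e^{-\sqrt s}/2$, so it is increasing and concave. Apply Jensen's inequality to $s=(\lambda\theta e^{-\lambda t})^2$ under the measure $m(t)\,dt/x$, putting the missing mass at $s=0$.
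\end{proof}

\subsection{Conditioning on a Win}

Consider the fresh-competitor process of one resource, and let $X_j$ indicate a win of $j$. Call $j$ \emph{correlated} if it is sent to the generator with mass $0<x\le1/4$. For such a request, $T=\min\{\xi,Z\}$ has law $\Exp(1)$, and
\begin{equation}\label{eq:win}
X=1\iff \rho+\xi'<Z,\quad\text{or}\quad I\text{ is hit and }\rho U<T.
\end{equation}
Let $M$ be the event $\rho+\xi'<Z$. It is independent of the Poisson process and has probability $xe^{-(1-x)\rho}$.

In the rest of this subsection, every request is correlated or has a fresh clock. A win of a correlated request is \emph{timed} if $M$ fails, and its \emph{time} is the first arrival in its interval. Let $S_{<j}$ be the set of wins before $j$. A superscript $\tau$ removes the timed wins with time at least $\tau$.

\begin{lemma}[Look-Back]\label{lem:look}
Let $j$ be correlated, with mass $x$.
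\begin{enumerate}
\item[(a)] There is a measure $\mu_j$ of total mass $x$ on $[0,\infty)$ such that, for every function $H$,
\[
\E[X_jH(S_{<j})]=\int\E H\bigl(S_{<j}^{\,t_j-a}\bigr)\,\mu_j(da).
\]
It satisfies $\mu_j([d,\infty))\ge\omega'_j\int_0^\ell\delta(d+t)\,dt$ for $d\ge0$, where $\omega'_j=(1-x^2)x/\ell$.
\item[(b)] A timed win of $j$ at time $u\in I_j$ has density
\[
\omega(u)=\bigl(1-e^{-(1-x)\rho}\bigr)(1+h)e^{-\lambda(u-t_j)},
\]
with total mass $x(1-e^{-(1-x)\rho})$. Conditioning on such a win, or on $X_j=1$, does not decrease the expectation of a nonincreasing function of $S_{<j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $\xi,\xi',Z$. On $M$ the win is sure, and we set $a=0$. Otherwise set $a=\lambda^{-1}\max\{0,\ln(\rho/T)\}$. Then $j$ is won exactly when $I_j$ is hit and $[t_j-a,t_j)$ is empty, which has probability $x\min\{\rho,T\}$. Deleting the arrivals in this window turns $S_{<j}$ into $S_{<j}^{t_j-a}$. This gives the identity, with $\mu_j(\cdot)=\Pr[X_j=1,\ a\in\cdot\,]$.

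Put $y=\rho e^{-\lambda d}$. Then $\mu_j([d,\infty))\ge x\,\E[T;\,T<y,\ M^c]$, and $\E[T;\,T<y]=Q(y)$. On $M\cap\{T<y\}$ we have $T=\xi$, and $\xi$ is independent of $M$. Hence
\[
\E[T;\,T<y,\ M]=xe^{-(1-x)\rho}\int_0^y s\,xe^{-xs}\,ds\le x^2Q(y).
\]
So $\mu_j([d,\infty))\ge(1-x^2)xQ(y)$. Lemma~\ref{lem:avg}, with $m=x/\ell$ on $[0,\ell]$ and $\theta=e^{-\lambda d}$, completes (a).

A timed win has probability $x-\Pr[M]$. Given a hit, the first arrival has density $\lambda e^{-\lambda(u-t_j)}/q$, independently of the past and of $\xi,\xi',Z$. This gives $\omega$. The last claim holds because deletion only removes wins.
\end{proof}

For correlated $k<j$, part (a) with $H=X_k$ gives $\E[X_kX_j]=x_kx_j-\Delta_{kj}$, where
\begin{equation}\label{eq:pair}
\Delta_{kj}=\int_{I_k}\omega(u)\,\mu_j([t_j-u,\infty))\,du\ \ge\ \omega'_j\int_{I_k}\int_{I_j}\omega(u)\,\delta(v-u)\,dv\,du.
\end{equation}

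\section{Display Ads}

Impression $j$ reveals weights $w_{ij}\ge0$, and the value of an advertiser is the largest weight it has received. The optimum is at most $\sum_i\alpha_i+\sum_j\beta_j$ whenever $\alpha,\beta\ge0$ and $\alpha_i+\beta_j\ge w_{ij}$ for all $i,j$. In this section, $\Gamma=0.556$.

\begin{theorem}\label{thm:display}
The algorithm in Section~\ref{sec:display-alg} is $0.556$-competitive for Display Ads.
\end{theorem}

\subsection{Profiles at a Weight Level}

Fix an advertiser and a level $w$. A request is \emph{high} if its weight is at least $w$, and \emph{low} otherwise. Every request is sent to the generator.

Given the Poisson process, wins against fresh competitors are independent. By~\eqref{eq:win}, a request of mass $x\le1/4$ is won with probability at least $e^{-\rho U}$ if its interval is hit, and at least $c=\eps x$ otherwise. We credit it with exactly these probabilities. For $x>1/4$, the losing probability is that of mass $1/4$ multiplied by $\frac43(1-x)$, and we credit it accordingly.

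Let $U$ now refer to the current end of the timeline. The \emph{profile} $G(\theta)$ is the credited probability that no high request has been won, conditional on $U\le\theta$. Put $F=G(1)$. By Lemma~\ref{lem:fresh}, the advertiser's value is below $w$ with probability at most $F$. Initially $G\equiv1$.

Consider a request of mass $x\le1/4$. Without a hit, $U^+=(1-q)U$. With a hit, $U^+$ is uniform on $[1-q,1]$ and independent of the past. So a high request gives
\begin{equation}\label{eq:update}
G^+(\theta)=(1-c)\,G\Bigl(\min\Bigl\{1,\frac{\theta}{1-q}\Bigr\}\Bigr)-g\,\chi(\theta),
\qquad \chi(\theta)=\frac1q\Bigl(1-\frac{1-q}\theta\Bigr)_+,
\end{equation}
where $g$ is $q$ times the expectation of $e^{-\rho U}-c$ on the event of no earlier high win. Writing $e^{-\rho U}=e^{-\rho}+\int_U^1\rho e^{-\rho\theta}d\theta$, we get
\begin{equation}\label{eq:g}
g=x\int_0^1G(\theta)\,d_\theta Q(\rho\theta)+q(e^{-\rho}-c)F.
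\end{equation}
In particular $F-F^+=cF+g$. A low request obeys~\eqref{eq:update} with $c=g=0$. A request with $x>1/4$ acts as one of mass $1/4$, and if it is high, it then multiplies the profile by $\frac43(1-x)$.

Call $G:(0,1]\to[0,1]$ \emph{admissible} if it is continuous and nonincreasing, and $G(\theta)\le F/\sqrt\theta$.

\begin{lemma}\label{lem:adm}
Every update preserves admissibility and satisfies $G^+\le G$. A high request of mass $x\le1/4$ has $F-F^+\le2xF$.
\end{lemma}
\begin{proof}
Since $\chi$ is nondecreasing, $G^+$ is nonincreasing and at most $G$. Only high requests with $x\le1/4$ need more work. By~\eqref{eq:g},
\[
g\le xF\sqrt\rho\,\Bigl(\int_0^\rho\sqrt y\,e^{-y}dy+\sqrt\rho\,e^{-\rho}\Bigr)
\le xF\sqrt\rho\int_0^\infty\sqrt y\,e^{-y}dy\le0.887\,xF\sqrt\rho.
\]
This gives $cF+g\le2xF$. Also $1+\sqrt{1-q}\le2\sqrt{1-q/2}=2\sqrt{\rho/\lambda}$, so $1-\sqrt{1-q}\ge1.06\,x\sqrt\rho$. Therefore $F^+=(1-c)F-g\ge(1-c)\sqrt{1-q}\,F$, and $G^+(\theta)\le F^+/\sqrt\theta$ follows for $\theta\le1-q$. On $[1-q,1]$ this bound holds at both ends, its left side is affine in $1/\theta$, and its right side is concave in $1/\theta$.
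\end{proof}

\subsection{Potential of a Profile}

Let $\eta=1+\eps$, and define
\[
\Omega(\theta)=\gamma\int_0^\infty e^{-\eta t}Q(\lambda\theta e^{-\lambda t})\,dt,
\]
with $\gamma$ chosen so that $\Omega(1)=0.1133$. By~\eqref{eq:I} in the appendix, $\gamma\le0.5573$. The potential is
\[
\Phi(G)=0.4427\,G(1)+\int_0^1G\,d\Omega.
\]
Thus $\Phi(1)=\Gamma$, and no request increases $\Phi$.

\begin{lemma}\label{lem:two}
Let $0<x\le1/4$ and $x'=1-(1-x)(1-c)\le\eta x$. Then
\begin{align}
\Omega(\theta)-(1-x')\,\Omega((1-q)\theta)&\le0.5573\,x\,Q(\rho\theta),\label{eq:tail}\\
1-(1-x)\Phi(\chi)&\ge0.5573+0.046q.\label{eq:chi}
\end{align}
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:tail} is $\gamma\int m(t)Q(\lambda\theta e^{-\lambda t})\,dt$, where
\[
m(t)=e^{-\eta t}\bigl(1-(1-x')e^{\eta\ell}\,\1\{t\ge\ell\}\bigr).
\]
Lemma~\ref{lem:par} gives $\eta\ell\le\eta x+x^2/2+x^3/3\le-\ln(1-x')$, so $m\ge0$. Its mass is $x'/\eta\le x$. Since $\lambda^2q(2-q)=2\lambda x\rho^2$ and $\lambda(1-q)\le\rho$,
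\[
\lambda^2\int m(t)e^{-2\lambda t}\,dt=\frac{\lambda^2q(2-q)+x'\lambda^2(1-q)^2}{2\lambda+\eta}\le x\rho^2.
\]
Lemma~\ref{lem:avg} now gives~\eqref{eq:tail}.

The function $\Omega'(\theta)/\theta$ is a mixture of decreasing exponentials in $\theta$, so it is a power series in $1-\theta$ with nonnegative coefficients. Integrating term by term gives $\Phi(\chi)=0.4427+\sum_{n\ge1}c_nq^n$, with $c_n\ge0$ and $c_1=\Omega'(1)/2$. Setting $q=1$ shows that $\sum c_n=0.1133$. Integration by parts gives $\lambda\Omega'(1)=\gamma Q(\lambda)-\eta\Omega(1)$, so $c_1\le0.0455$. As $x=q/\rho\ge2q/9+q^2/9$,
\[
(1-x)\Phi(\chi)\le\Bigl(1-\frac{2q}9-\frac{q^2}9\Bigr)(0.4427+0.0455q+0.0678q^2)\le0.4427-0.0528q+0.0086q^2.
\]
This implies~\eqref{eq:chi}, because $q\le0.72$.
\end{proof}

\begin{lemma}\label{lem:display}
For an admissible profile and any mass $x\in[0,1]$,
\[
\Phi-(1-x)\Phi^+\le
\begin{cases}F-F^+&\text{for a high request},\\ \Gamma x&\text{for a low request}.\end{cases}
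\]
\end{lemma}
\begin{proof}
First let $x\le1/4$. The profile is a nonnegative mixture, of total weight at most one, of the constant $1$ and the indicators of $(0,\theta]$ for $\theta<1$. By linearity, it suffices to test these functions.

For a low request, the constant gives equality. An indicator gives at most the left side of~\eqref{eq:tail}, which is at most $0.5573\,Q(\lambda)x<\Gamma x$.

For a high request, \eqref{eq:update} turns the claim into
\[
\Phi(G)-(1-x')\,\Phi\Bigl(G\bigl(\min\{1,\tfrac{\cdot}{1-q}\}\bigr)\Bigr)\le cF+\bigl(1-(1-x)\Phi(\chi)\bigr)g.
\]
An indicator has $F=0$ and $g=xQ(\rho\theta)$, so Lemma~\ref{lem:two} applies. For the constant, the left side is at most $\Gamma\eta x<0.56218x$. By convexity on $0\le q\le0.72$,
\[
g/x=1-\eps(e^{\lambda q/2}+q)\ge1-\eps-0.074q.
\]
So the right side, divided by $x$, is at least
\[
\eps+(0.5573+0.046q)(1-\eps-0.074q)\ge\eps+0.5573(1-\eps)>0.56221.
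\]

Next we show that $\Phi\le2F/3$. Let $K$ be the supremum of $\Phi/F$ over nonzero admissible profiles. It is finite because $\Omega(\theta)=O(\theta^2)$. A high request of mass $x\le1/4$ has $F^+=(1-y)F$ with $0\le y\le2x$, so $\Phi/F\le y+(1-x)(1-y)K$. This bound is affine in $y$ and is less than $K$ at $y=0$. Hence $K\le2x+(1-x)(1-2x)K$, that is, $K\le2/(3-2x)$. Now let $x\to0$.

Finally let $x>1/4$, and let $F_1,\Phi_1$ be the values after mass $1/4$. The low inequality extends from $1/4$ to $x$ because $\Phi_1\le\Gamma$. For a high request, put $r=\frac43(1-x)$. The claim is $\Phi-\frac34r^2\Phi_1\le F-rF_1$. It follows from the case $r=1$ and from $\frac34(1-r^2)\Phi_1\le(1-r)F_1$.
\end{proof}

\subsection{Online Primal-Dual Algorithm and Analysis}\label{sec:display-alg}

\algbox{Online Primal-Dual Allocation (Display Ads)}{
Keep a profile $G_{i,w}$ for each advertiser and level, and let $\alpha_i=\int_0^\infty(\Gamma-\Phi(G_{i,w}))\,dw$. When $j$ arrives, advertiser $i$ offers $\Gamma w_{ij}-\alpha_i^+(x)$, where $\alpha_i^+(x)$ is its dual after a request of mass $x$. Choose the masses by Lemma~\ref{lem:water}, and let $\beta_j$ be the largest final offer. Update the profiles and round with the generator.}

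The offers are continuous in $x$ by~\eqref{eq:update}. Levels above all weights seen so far have $G\equiv1$ and contribute nothing.

\begin{proof}[Proof of Theorem~\ref{thm:display}]
\emph{Reverse weak duality.} Let $V_i=\int_0^\infty(1-F_{i,w})\,dw$, a lower bound on the expected value of $i$. Integrating Lemma~\ref{lem:display} over the levels gives
\[
V_i^+-V_i\ge\alpha_i^+-\alpha_i+x_{ij}(\Gamma w_{ij}-\alpha_i^+).
\]
The last terms sum over $i$ to $\beta_j$. Hence $\sum_iV_i\ge\sum_i\alpha_i+\sum_j\beta_j$ at the end.

\emph{Approximate dual feasibility.} The dummy ensures $\beta_j\ge0$. We have $\alpha_i^++\beta_j\ge\Gamma w_{ij}$, and $\alpha_i$ starts at zero and never decreases.
\end{proof}

\section{AdWords}

Advertiser $i$ has budget $B_i$ and pays $\min\{B_i,\sum_{j\in S_i}b_{ij}\}$, where $0\le b_{ij}\le B_i$. The benchmark $\mathrm{LP}$ maximizes $\sum b_{ij}y_{ij}$ over $y\ge0$ with $\sum_jb_{ij}y_{ij}\le B_i$ and $\sum_iy_{ij}\le1$. It is at most $\sum_iB_i\alpha_i+\sum_j\beta_j$ whenever $\alpha,\beta\ge0$ and $b_{ij}\alpha_i+\beta_j\ge b_{ij}$.

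\begin{theorem}\label{thm:adwords}
The algorithm in Section~\ref{sec:adwords-alg} has expected revenue at least $0.530\,\mathrm{LP}$.
\end{theorem}

\subsection{A Scalar Bound on the Unused Budget}

Fix an advertiser, and write $b_j=b_{ij}/B_i$. A request is correlated if $b_j>1/2$ and $0<x_j\le1/4$. All others get fresh clocks. The unused fraction of the budget, $f(S)=(1-\sum_{j\in S}b_j)_+$, is supermodular. Let $R$ be its expectation against fresh competitors. Define
\[
z=\sum_j\zeta(b_jx_j),\qquad\zeta(t)=1.25\ln(1+0.8t),\qquad
\bar R(z)=\min_{0\le n\le3}e^{C_n-(1+\kappa_n)z},
\]
where
\[
(\kappa_n,C_n)=(0,0),\quad(0.085,\,0.0081),\quad(0.194,\,0.0461),\quad(0.23,\,0.0694).
\]

\begin{lemma}\label{lem:unused}
For every sequence of bids and masses, $R\le\bar R(z)$.
\end{lemma}

We first derive the theorem, and then prove the lemma in Section~\ref{sec:unused}.

\subsection{Online Primal-Dual Algorithm and Analysis}\label{sec:adwords-alg}

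Let $\Psi(z)=\int_0^\infty e^{-t}\bar R(z+t)\,dt$, $\Phi=\bar R-\Psi$, and $\Gamma=\Phi(0)$. Consecutive pieces of $\bar R$ meet at $z_1=81/850$, $z_2=38/109$, and $z_3=233/360$. Therefore
\[
\Gamma=\frac12+\sum_{n=1}^3e^{-z_n}\bar R(z_n)\Bigl(\frac1{2+\kappa_{n-1}}-\frac1{2+\kappa_n}\Bigr)>0.5+0.0168+0.0116+0.0018>0.530.
\]

\algbox{Online Primal-Dual Allocation (AdWords)}{
Keep the scalar $z_i$ for each advertiser, and let $\alpha_i=\Gamma-\Phi(z_i)$. When $j$ arrives, advertiser $i$ offers $b_{ij}\,\Phi\bigl(z_i+\zeta(b_{ij}x/B_i)\bigr)$. Choose the masses by Lemma~\ref{lem:water}, and let $\beta_j$ be the largest final offer. Update each $z_i$ and round, using the generator for correlated requests.}

\begin{proof}[Proof of Theorem~\ref{thm:adwords}]
The decay rate of $\bar R$ lies in $[1,1.23]$, so $0<\Phi\le\frac{1.23}{2.23}\bar R$. Also $\Psi'=-\Phi$, and hence $\Phi'=\bar R'+\Phi\le-0.8\Phi$ away from the three breakpoints.

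\emph{Reverse weak duality.} For $z^+=z+\zeta(bx)$,
\[
\Psi(z)-\Psi(z^+)=\int_z^{z^+}\Phi\ \ge\ \Phi(z^+)\,\frac{e^{0.8\zeta(bx)}-1}{0.8}=bx\,\Phi(z^+).
\]
That is, $\bar R(z)-\bar R(z^+)\ge\alpha^+-\alpha+bx\,\Phi(z^+)$. Multiply by $B_i$ and sum over advertisers and requests. By Lemmas~\ref{lem:fresh} and~\ref{lem:unused}, the expected revenue is at least $\sum_iB_i\alpha_i+\sum_j\beta_j$.

\emph{Approximate dual feasibility.} We have $\beta_j\ge b_{ij}(\Gamma-\alpha_i^+)\ge0$, and $\alpha_i$ starts at zero and never decreases.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unused}}\label{sec:unused}

Let $R^{\rm ind}$ be the expectation of $f$ when all wins are independent. Put $\varphi_j=(2b_j-1)_+$. We will use $f(S\cup k)\le(1-b_k)f(S)$ for $k\notin S$.

\paragraph{Step 1: comparison with independent wins.}
We claim that
\begin{equation}\label{eq:B}
R\le e^{-\Lambda}R^{\rm ind},\qquad
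\Lambda=\sum_{k<j}\frac{(\varphi_k+\varphi_j)/2}{(1-x_k/2)(1-x_j/2)}\,\Delta_{kj},
\end{equation}
where the sum is over correlated pairs. Let $R_j$ be the expectation of $f$ when the wins after $j$ are replaced by independent copies. Then $R_0=R^{\rm ind}$, the last $R_j$ is $R$, and $R_j=R_{j-1}$ unless $j$ is correlated.

Fix a correlated $j$, and let $S$ consist of $S_{<j}$ and the independent later wins. The gain from $j$ is $g(S)=\min\{b_j,f(S)\}$, which lies between $b_jf(S)$ and $f(S)$. By Lemma~\ref{lem:look}(a),
\[
R_{j-1}-R_j=\int\E\bigl[g(S^{t_j-a})-g(S)\bigr]\,\mu_j(da).
\]
Put the removed wins back in order of time. Let $S_{(k)}$ consist of $S_{<k}$, the untimed wins strictly between $k$ and $j$, and the independent later wins. This is the current set just before $k$ is put back. Adding $k$ lowers $g$ by at least $(b_j+b_k-1)f(S_{(k)})$. Lemma~\ref{lem:look}(b) and~\eqref{eq:pair} give
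\[
R_{j-1}-R_j\ge\sum_{k<j}(b_j+b_k-1)\,\Delta_{kj}\,\E f(S_{(k)}).
\]
The random set defining $R_{j-1}$ contains $S_{(k)}$, the win of $k$ if it occurs, and an independent copy of the win of $j$. So Lemma~\ref{lem:look}(b) also gives $R_{j-1}\le(1-b_jx_j)(1-b_kx_k)\,\E f(S_{(k)})$. Since $b_j,b_k>1/2$, we get $R_j\le(1-\Lambda_j)R_{j-1}$, where $\Lambda_j$ collects the terms of $\Lambda$ with later index $j$. This proves~\eqref{eq:B}.

As $R^{\rm ind}\le\prod_j(1-b_jx_j)\le e^{-z}$, the bound for $n=0$ follows. From now on, fix $(\kappa,C)=(\kappa_n,C_n)$ with $n\ge1$.

\paragraph{Step 2: summing the savings.}
Table~\eqref{eq:table} in the appendix provides a kernel $0\le\bar\delta\le(1-\eps)\delta$ with
\[
\int_0^\infty\bar\delta=\kappa,\qquad C':=\int_0^\infty t\,\bar\delta(t)\,dt\le C+\kappa+\ln(1-\kappa).
\]
On each correlated interval $I_j$, let $\varphi(u)=\varphi_j$, and define
\[
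\sigma(u)=\min\{1,(1+h_j)e^{-\lambda(u-t_j)}\},\qquad\sigma'(u)=\min\{1,\omega_j'/(1-x_j/2)\}.
\]
Lemma~\ref{lem:par} gives $\omega(u)/(1-x_j/2)\ge(1-\eps)\sigma(u)$. By~\eqref{eq:pair}, $\Lambda$ is therefore at least the integral of
\[
\tfrac12\bigl(\varphi(u)+\varphi(v)\bigr)\,\bar\delta(v-u)\,\sigma(u)\sigma'(v)
\]
over $u<v$ in different intervals.

First ignore $\sigma$ and $\sigma'$, and allow $u$ and $v$ to lie in the same interval. On a timeline $[0,L]$, the integral is then
\[
\frac12\int_0^L\varphi(u)\Bigl(\int_0^u\bar\delta+\int_0^{L-u}\bar\delta\Bigr)du\ \ge\ \kappa\sum_j\varphi_j\ell_j-C'.
\]
Pairs inside $I_j$ contribute at most $0.93\,\varphi_j\ell_j^2/2\le0.6\,\varphi_jx_j^2$. Next, $\sigma\sigma'\ge1-(1-\sigma)-(1-\sigma')$, and the factor $\frac12(\varphi(u)+\varphi(v))$ is at most $b_j$ when either point is in $I_j$. So restoring $\sigma$ and $\sigma'$ costs at most $\kappa b_j\int_{I_j}(2-\sigma-\sigma')$ for each $j$. Dropping the index,
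\[
\int_I(1-\sigma)=\frac{-\ln(1-h)-h}\lambda\le0.94x^2,\qquad
\int_I(1-\sigma')\le\Bigl(\ell-x-\frac{x^2}2+x^3\Bigr)_+\le0.28x^2.
\]
For the first bound, the ratio to $x^2$ is increasing and equals $0.939\ldots$ at $x=1/4$. The second uses $(1-x^2)/(1-x/2)\ge1+x/2-x^2$ and Lemma~\ref{lem:par}. Altogether,
\begin{equation}\label{eq:Blow}
\Lambda\ge\sum_{j\text{ correlated}}\bigl(\kappa\varphi_jx_j-(0.6\varphi_j+1.22\kappa b_j)x_j^2\bigr)-C'.
\end{equation}

\paragraph{Step 3: the independent process.}
For a request that is not correlated, spread its contribution $b\cdot\mathrm{Bernoulli}(x)$ to the values $\{0,\frac12,1\}$, keeping the mean. The value $1$ then has probability $\varphi x$. If $\varphi x=1$, then $R=0$ and we are done. Otherwise, conditional on not taking the value $1$, replace the contribution by $\frac12\mathrm{Poisson}(2s)$, where $s=(b-\varphi)x/(1-\varphi x)$. Both steps increase expectations of convex functions. Budget now remains only if at most one contribution is nonzero. With $s=(1-b)x/(1-x)$ for correlated requests, we obtain
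\[
R^{\rm ind}\le\prod_{\text{correlated}}(1-x_j)\prod_{\text{others}}(1-\varphi_jx_j)e^{-2s_j}\cdot\Bigl(1+\sum_js_j\Bigr).
\]
Use $\ln(1+s)\le(1-\kappa)s-\kappa-\ln(1-\kappa)$ on the last factor. With~\eqref{eq:B} and~\eqref{eq:Blow}, this gives $\ln R\le C-\sum_je_j$, where
\[
e=\begin{cases}
-\ln(1-x)-(1-\kappa)s+\kappa\varphi x-(0.6\varphi+1.22\kappa b)x^2&\text{if correlated},\\
-\ln(1-\varphi x)+(1+\kappa)s&\text{otherwise}.
\end{cases}
\]

\paragraph{Step 4: one request at a time.}
It remains to show that $e\ge(1+\kappa)\zeta(bx)$. The ratio $(t-\zeta(t))/t$ increases and the ratio $(t-\zeta(t))/t^2$ decreases. At $t=1/4$ they exceed $0.088$ and $0.35$, respectively.

If $b\le1/2$, then $e=(1+\kappa)bx$, which suffices.

Suppose $b>1/2$ and $x>1/4$. Expanding to second order gives $e\ge(1+\kappa)bx-\kappa\varphi x+\varphi x^2/2$. Also $bx-\zeta(bx)\ge b^2(x-\zeta(x))\ge0.088\,\varphi x$. The claim follows from $\frac18+0.088(1+\kappa)\ge\kappa$.

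Finally, suppose the request is correlated. Write $1=\varphi+2(1-b)$, and use
\[
-\ln(1-x)\ge x+\frac{x^2}2,\qquad-2\ln(1-x)-\frac x{1-x}\ge x-0.13x^2,\qquad\frac x{1-x}\ge x+x^2.
\]
For the middle bound, $(x+2\ln(1-x)+x/(1-x))/x^2$ has nonnegative coefficients and equals $0.127\ldots$ at $x=1/4$. We get
\[
\frac{e-(1+\kappa)\zeta(bx)}{x^2}\ge0.35(1+\kappa)b^2+(\kappa-0.13)(1-b)-0.1\varphi-1.22\kappa b.
\]
The right side is affine in $\kappa$. At $\kappa=0$ it is $0.35b^2-0.07b-0.03$, which is positive for $b\ge1/2$. At $\kappa=0.23$ it is $0.4305b^2-0.5806b+0.2$, which has negative discriminant.\qed

\section{Load Balancing}

Job $j$ has size $p_{ij}>0$ on each machine where it is feasible, and it must be assigned to one of them. The objective is $\sum_iL_i^2$, where $L_i=\sum_{j\in S_i}p_{ij}$.

\begin{theorem}\label{thm:load}
The algorithm in Section~\ref{sec:load-alg} is $4.69$-competitive for squared loads.
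\end{theorem}

\subsection{Duality}

Define the price $P(\alpha;p)=2\alpha p+(p-\alpha)_+^2$, which is nondecreasing in $\alpha\ge0$.

\begin{lemma}\label{lem:dual}
If $\alpha\ge0$ and $\beta_j\le P(\alpha_i;p_{ij})$ for all feasible pairs, then $\sum_j\beta_j-\sum_i\alpha_i^2\le\mathrm{OPT}$.
\end{lemma}
\begin{proof}
The price is convex in $p$ and vanishes at $p=0$. So the jobs on machine $i$ in an optimal assignment have total price at most $P(\alpha_i;L_i)\le L_i^2+\alpha_i^2$.
\end{proof}

\subsection{Online Primal-Dual Algorithm}\label{sec:load-alg}

Let $\bar\delta(d)=\delta(d)\1\{d\le1/2\}$ and $K(d)=\int_d^\infty\bar\delta$. By~\eqref{eq:table}, $0.233\le K(0)\le0.2331$ and $\int_0^\infty K\le0.0384$. For one machine, let $\bar L$ be the expected load and $t$ the end of the timeline. Its reserve and its dual variable are
\[
r=0.2\sum_{k\text{ correlated}}p_k\int_{I_k}\omega(u)K(t-u)\,du,\qquad\alpha=0.46\bar L-r.
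\]

\algbox{Online Primal-Dual Allocation (Load Balancing)}{
When $j$ arrives, each feasible machine has price $P(\alpha_i+0.41p_{ij}x;\,p_{ij})$ for mass $x$. Choose the masses by applying Lemma~\ref{lem:water} to the negated prices, and let $\beta_j$ be the least final price. Put $y=\alpha_i/p_{ij}+0.41x_{ij}$. The job is correlated on machine $i$ if $0<x_{ij}\le0.14$ and $0.65\le y\le1.51$. Otherwise it gets a fresh clock. Round, and update $\bar L_i$, $r_i$, and $\alpha_i$.}

\subsection{Competitive Analysis}

Fix a machine and a job $j$ of size $p$ and mass $x>0$. If $j$ is correlated, let
\[
D=\frac1x\int_{I_j}\omega(u)K(t_j+\ell-u)\,du,\qquad
\sigma=\frac1{px}\sum_{k<j}p_k\int_{I_k}\int_{I_j}\omega(u)\bar\delta(v-u)\,dv\,du,
\]
with the sum over correlated $k$. These measure the deposit into the reserve and the release from it. For other jobs, let $D=\sigma=0$. In both cases,
\[
\alpha^+-\alpha=\zeta px,\qquad\zeta=0.46+0.2(\sigma-D).
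\]

\begin{lemma}\label{lem:reserve}
We always have $\zeta\ge0.41$ and $\bar L\le2.2\alpha$. A correlated job satisfies
\[
D\ge0.23-1.07x,\qquad\sigma\le0.374y,\qquad\omega_j'\ge1-0.44x.
\]
\end{lemma}
\begin{proof}
Since $D\le K(0)$, we have $\zeta\ge0.41$, so $\alpha$ never decreases. Every earlier correlated job $k$ had $y\ge0.65$, and hence $p_k\le\alpha/0.65$.

On each interval, $\omega$ is decreasing with average at most one. By Chebyshev's integral inequality, replacing $\omega$ by $1$ does not decrease its integral against a nonnegative nondecreasing function. Thus $r\le0.2\cdot0.0384\,\alpha/0.65<0.012\alpha$, which gives $\bar L\le2.2\alpha$.

For $x\le0.14$, Lemma~\ref{lem:par} gives $\ell\le1.042x$ and $\omega_j'\ge1-3.11x^2\ge1-0.44x$. Chebyshev's inequality gives $\sigma\le\frac{\alpha}{0.65p}\cdot\frac\ell x\,K(0)\le0.374y$. Finally,
\[
D\ge(1-\eps-0.42x)\bigl(K(0)-\delta(0)\ell\bigr)\ge0.23-1.07x.\qedhere
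\]
\end{proof}

\begin{lemma}\label{lem:local}
Against fresh competitors, job $j$ increases $\E L^2$ by at most
\[
4.69\Bigl(xP(\alpha+0.41px;\,p)-(\alpha^+)^2+\alpha^2\Bigr).
\]
\end{lemma}
\begin{proof}
Divide both sides by $xp^2$, and put $a=\alpha/p=y-0.41x$. By~\eqref{eq:pair} and Lemma~\ref{lem:reserve}, the increase is at most $1+4.4a-2\omega_j'\sigma$. The claimed bound becomes $4.69\bigl(2y+(1-y)_+^2-2a\zeta-x\zeta^2\bigr)$.

\emph{Fresh clock.} Here $\zeta=0.46$ and $\sigma=0$, so the slack is at least $N(y)+2.58x$, where
\[
N(y)=0.665y-1+4.69(1-y)_+^2.
\]
This convex function is at least $-0.359$ everywhere, and it is positive for $y\le0.65$ and for $y\ge1.51$. Since $2.58\cdot0.14>0.359$, the slack is nonnegative for every job that is not correlated.

\emph{Correlated job.} Compared with the previous case, the slack changes by
\[
2\omega'_j\sigma+1.876\,y'(D-\sigma),\qquad y'=a+\tfrac x2(\zeta+0.46).
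\]
As $0.41\le\zeta\le0.58$, we have $y\le y'\le y+0.11x$. By Lemma~\ref{lem:reserve}, the slack is at least
\[
1.096y-1+4.69(1-y)_+^2+(2.58-2.01y)x-0.374\,y\,(1.876y+1.09x-2)_+.
\]
For $y\le0.98$, the last term vanishes, the term in $x$ is nonnegative, and the rest is at least $0.03$. For $y\ge0.98$, drop the square. What remains is concave in $y$ and in $x$ separately. At the corners $(y,x)=(0.98,0)$, $(0.98,0.14)$, $(1.51,0)$, and $(1.51,0.14)$, it exceeds $0.07$, $0.15$, $0.18$, and $0.03$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
The squared load is supermodular. Summing Lemma~\ref{lem:local} and applying Lemma~\ref{lem:fresh} bounds the expected cost by $4.69(\sum_j\beta_j-\sum_i\alpha_i^2)$. The final $\alpha_i$ is at least the value $\alpha_i+0.41p_{ij}x_{ij}$ used to price job $j$. So the dual solution is feasible, and Lemma~\ref{lem:dual} completes the proof.
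\end{proof}

Theorems~\ref{thm:display}, \ref{thm:adwords}, and~\ref{thm:load} together prove Theorem~\ref{thm:main}.

\section*{Declaration of AI Usage}
This paper was written by an AI model. Its numerical values were obtained by direct arithmetic, and no verification program was run.

\appendix
\section{Numerical Constants}\label{app}

\paragraph{The constant for Display Ads.}
Let $Y$ have density $ye^{-y}$, and put $s=\eta/\lambda=0.22469\ldots$. Since $\delta(t)=\Pr[Y<\lambda e^{-\lambda t}]$,
\[
\eta\int_0^\infty e^{-\eta t}\delta(t)\,dt=1-\E\min\{1,(Y/\lambda)^s\}.
\]
We have $\min\{1,y^s\}\le y^s-s(\ln y)_+$ and $\E(\ln(Y/\lambda))_+=\int_\lambda^\infty(1+y)e^{-y}\,dy/y\ge\eps$. The moment $\E Y^s$ is the gamma function at $2+s$, which is $1.11690\ldots$, and $\lambda^{-s}=0.71322\ldots$. Hence
\begin{equation}\label{eq:I}
\int_0^\infty e^{-\eta t}\delta(t)\,dt\ge\frac{1-0.79662+s\eps}{\eta}>0.2036>\frac{0.1133}{0.5573}.
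\end{equation}

\paragraph{The constants for AdWords and load balancing.}
Integrating $\delta(t)=\sum_{n\ge2}\frac{(n-1)(-\lambda)^n}{n!}e^{-n\lambda t}$ term by term gives the following values, each within $10^{-5}$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
a&0.1&0.3&0.5\\\hline
\int_0^a\delta(t)\,dt&0.08690&0.19660&0.23304\\[2pt]
\int_0^at\,\delta(t)\,dt&0.00421&0.02460&0.03837
\end{array}
\end{equation}
Simpson's rule with step $0.05$ reproduces them. For $n=1,2,3$, the kernel in Step~2 of Section~\ref{sec:unused} is the restriction of $\delta$ to $[0,a]$ from column $n$, scaled to have mass $\kappa_n$. The scale factor is below $1-\eps$. The first moments $C'$ are then at most $0.0042$, $0.0244$, and $0.0380$, while $-\kappa_n-\ln(1-\kappa_n)$ is at most $0.0039$, $0.0217$, and $0.0314$. These pairs sum to $C_1$, $C_2$, and $C_3$.

\end{document}
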